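\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\one{\mathbf 1}
\def\F{\mathcal F}
\def\V{\mathcal V}
\def\Z{\mathcal Z}
\def\ple{\preccurlyeq}
\def\sm{\text{small}}

\title{Semiparametric efficiency in Hawkes processes with inhibition:\\ an exact bound that depends on the smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop the efficiency theory of the nonparametric multivariate ReLU Hawkes model when inhibition can switch the intensity off, a question left open by Duverger and Rousseau (2026). The Fisher information is then infinite in many directions. For $\beta$-H\"older interaction functions, $\beta>1$, and under a transversality condition, we find the exact local minimax risk of smooth functionals. It is the classical information bound, computed after discarding the times at which the intensity is below $T^{-\beta/(2\beta+1)}$. An explicit estimator attains it and provides confidence intervals. For networks with refractory components, functionals that react to a rescaling of the intensities can be estimated as if the shape of the intensities were known. All others, including the strength of an absent edge, have minimax risk $(2+1/\beta)V/(T\log T)$ for an identified constant $V$, whereas risk $2V/(T\log T)$ is achievable on every finite-dimensional submodel. The efficiency bound thus depends on the smoothness, and parametric submodels do not determine it.
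\end{abstract}

\section{Introduction}
\subsection{Hawkes processes with inhibition}

A multivariate Hawkes process \cite{H} describes $K$ streams of events that influence one another. In many applications an event can lower the rate of later events, as a spike does in a neuron. The standard way to model this is to allow signed interaction functions and to rectify the intensity:
\begin{equation}\label{model}
\lambda^k_t=\Big(\nu_k+\sum_{l=1}^K\int_{[t-A,t)}h_{l,k}(t-s)\,dN^l_s\Big)_+,\qquad k\in[K]=\{1,\dots,K\}.
\end{equation}
This is the ReLU Hawkes process \cite{BM,CGMT}. The questions asked in practice usually concern real-valued features of it, such as a background rate $\nu_k$, an interaction strength $\rho_{l,k}=\int h_{l,k}$, or the presence of an edge from $l$ to $k$.

Nonparametric rates are known for linear processes \cite{HRR,DRR} and for nonlinear ones, ReLU included \cite{SRR}. Parametric likelihood methods for \eqref{model} are developed in \cite{BMS}, and \cite{BDS} reports numerical evidence of asymptotic normality under inhibition. A parametric theory of martingale estimating equations is given in \cite{DK}, for smooth links bounded away from zero. The closest work is that of Duverger and Rousseau \cite{DR}. They prove a convolution theorem and a semiparametric Bernstein--von Mises theorem when the true process is linear, so that $\lambda^k_t\ge\nu_k$. They leave open the efficiency theory at a truly inhibitory parameter.

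The obstacle is that the score contains the factor $1/\lambda_t^k$. If the intensity passes continuously through zero, the Fisher information diverges logarithmically, and the tangent space calculus of \cite[Chapter 25]{vdV} no longer applies.

\subsection{Our contribution}

Suppose that the process is observed up to time $T$ and that the $h_{l,k}$ are $\beta$-H\"older. Let $\Gamma_k(\eta)$ be the Fisher information operator of component $k$, restricted to the times at which $\lambda^k_t>\eta$. Our main result is that a smooth functional $\psi$ with gradient $\dot\psi$ has local minimax risk
\begin{equation}\label{main}
\frac{1+o(1)}{T}\sum_{k=1}^K\big\langle\dot\psi_k,\Gamma_k(\eta_T)^{-1}\dot\psi_k\big\rangle,\qquad \eta_T=T^{-\beta/(2\beta+1)}.
\end{equation}
We prove the lower bound for all estimators, and we construct one that attains it and is asymptotically normal after studentization. For a linear process, \eqref{main} reduces to the bound of \cite{DR}. With inhibition it has three consequences, which we make explicit for networks with refractory components.

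\begin{enumerate}
\item At rate $\sqrt T$, the infinite-dimensional nuisance costs nothing. For instance, the efficient variance for $\rho_{l,k}$ is $\rho_{l,k}^2/\mu_k$, where $\mu_k$ is the mean rate of component $k$.
\item The remaining functionals are estimated at rate $\sqrt{T\log T}$. In particular, edges of strength $|\rho_{l,k}|\gg(T\log T)^{-1/2}$ can be detected nonparametrically.
\item Their minimax risk is $(2+1/\beta)V/(T\log T)$, while $2V/(T\log T)$ is achievable on every finite-dimensional submodel. The principle that a semiparametric problem is as hard as its hardest parametric submodel thus fails, by a factor that we compute exactly.
\end{enumerate}

The rate $\sqrt{n\log n}$ is classical for a location parameter when the density vanishes linearly at an endpoint \cite{W,IH}. It is also known that information bounds can be unattainable for lack of smoothness \cite{RB}, and that smoothness governs the \emph{rate} for functionals of a boundary at which a density jumps \cite{RS}. Here the rate is the parametric one and the smoothness determines the \emph{constant}, for every $\beta>1$. We know of no earlier result of this kind.

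The estimator is a one-step estimator with sample splitting, a classical device \cite{Sch}. The lower bound needs a new argument, because the van Trees inequality is void when the information is infinite. We flag at random the events that occur at very low intensity, and we integrate by parts along a direction, chosen from the data, that leaves their likelihood factors unchanged apart from scale. Data-dependent weights in Bayesian Cram\'er--Rao bounds go back to \cite{BMZ}; see also \cite{GL}, and \cite{TK} for other bounds in irregular models.

Section \ref{sec:eff} describes the information operator and gives the lower bound. Section \ref{sec:est} presents the estimator, the exact risk and the application to refractory networks. Limitations are discussed in Section \ref{sec:disc}. The proofs occupy Sections \ref{sec:p2} to \ref{sec:tech}.

\subsection{Setup and notations}

The memory $A$ is finite and known, and a stationary process is observed on $[-A,T]$. Let $E=[0,A]\times[K]$. A point $z=(u,l)\in E$ stands for an event of \emph{age} $u$ and \emph{type} $l$. The \emph{window} at time $t$ is the finite set
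\[
\omega_t=\{(t-s,l):\ s\in N^l\cap[t-A,t)\}\subset E .
\]
Let $\bar E=E\cup\{*\}$, with Lebesgue measure on each copy of $[0,A]$ and a unit mass at $*$, and let $H=L_2(\bar E)$. For $g\in H$ put
\[
X_\omega(g)=g(*)+\sum_{z\in\omega}g(z),\qquad X_t(g)=X_{\omega_t}(g).
\]
We omit the time index under a stationary expectation. The parameter is $f=(f_1,\dots,f_K)$, where $f_k(*)=\nu_k$ and $f_k(u,l)=h_{l,k}(u)$, so that $\lambda_t^k=X_t(f_k)_+$. The stationary law is $\P_f$. H\"older norms are taken type by type and include the value at $*$. For a symmetric operator $M$ on $H$ we write $M[g,g']=\langle g,Mg'\rangle$ and $M[g]=M[g,g]$.

We fix a parameter $f^0$, with components $\nu_k^0$ and $h^0_{l,k}$, and assume the following throughout.

\begin{assumption}[I]
The functions $h^0_{l,k}$ belong to $C^\beta([0,A])$ with $\beta>1$, and the matrix $(\int(h^0_{l,k})_+)_{l,k}$ has spectral radius less than one. Moreover:
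\begin{enumerate}
\item[(a)] $\nu^0_k>2\max_l\|(h^0_{l,k})_-\|_\infty$ for every $k$;
\item[(b)] there is $c_0>0$ such that $(h^0_{l,k})'(u)\ge c_0$ whenever $h^0_{l,k}(u)<0$.
\end{enumerate}
\end{assumption}

Condition (a) says that two events never silence a component. Three or more may do so. The ReLU model of \cite{DR} has the same condition without the factor $2$. Condition (b) is a transversality condition: inhibition wears off at a positive speed. It holds for exponential and power-law inhibition, and it puts no constraint on the excitatory parts. Both conditions hold for linear processes.

Fix $r_0>0$ and $0<a_0<\beta/(2\beta+1)$. Risks are evaluated over the shrinking neighbourhoods
\[
\F_T=\{f:\ \|f-f^0\|_{C^\beta}\le r_0,\ \|f-f^0\|_\infty\le T^{-a_0}\}.
\]
The results do not depend on $r_0$ or $a_0$. The functional satisfies the following condition, also assumed throughout.

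\begin{assumption}[D]
The functional $\psi$ is defined on a sup-norm neighbourhood of $f^0$, where it has gradients $\dot\psi_f\in H^K$ with
\[
|\psi(f')-\psi(f)-\langle\dot\psi_f,f'-f\rangle|\le C\|f'-f\|_\infty^2,\qquad \|\dot\psi_{f'}-\dot\psi_f\|_2\le C\|f'-f\|_\infty .
\]
The gradient $\dot\psi=\dot\psi_{f^0}$ is nonzero, bounded and piecewise H\"older, with finitely many pieces.
\end{assumption}

Examples are $\nu_k$, $\rho_{l,k}$, $\rho_{l,k}/\nu_k$, $\int_0^xh_{l,k}$, and $\int h_{l,k}^2$ when $h^0_{l,k}\neq0$.

\section{Semiparametric efficiency}\label{sec:eff}
\subsection{The information operator}

For $\eta\ge0$ let $w_\eta(x)=x^{-1}\one_{x>\eta}$ and
\[
\Gamma_{f,k}(\eta)[g]=\E_f\big[w_\eta(X(f_k))\,X(g)^2\big],\qquad \Gamma_k(\eta)=\Gamma_{f^0,k}(\eta).
\]
The value $\Gamma_k(0)[g]\in[0,\infty]$ is the Fisher information per unit time in the direction $g$.

\begin{theorem}\label{th:op}
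For each $k$ there are bounded symmetric operators $B_k\ge0$ and $R_k$ on $H$, and constants $\alpha,c>0$, such that for all sufficiently small $\eta>0$,
\begin{equation}\label{expansion}
\Gamma_k(\eta)=\log(1/\eta)\,B_k+R_k+O(\eta^\alpha)\quad\text{in operator norm},\qquad \Gamma_k(\eta)\ge c\,\mathrm{Id}.
\end{equation}
The operator $B_k$ is given by
\begin{equation}\label{defB}
B_k[g]=\lim_{\eta\downarrow0}\eta^{-1}\E_{f^0}\big[X(g)^2\,\one\{0<X(f^0_k)\le\eta\}\big],
\end{equation}
and $B_kf^0_k=0$. The information $\Gamma_k(0)[g]$ is finite if and only if $g\in\ker B_k$, and it then equals $R_k[g]$.
\end{theorem}

Thus $B_k$ measures the information carried by the instants at which component $k$ is about to be silent or has just recovered. We set
\[
V(\eta)=\sum_{k=1}^K\langle\dot\psi_k,\Gamma_k(\eta)^{-1}\dot\psi_k\rangle,\qquad V_T=V(\eta_T),\qquad \eta_T=T^{-\beta/(2\beta+1)}.
\]
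Two constants describe the behaviour of $V(\eta)$:
\[
V_{\rm reg}=\sum_k\sup_{g\in\ker B_k}\big(2\langle\dot\psi_k,g\rangle-R_k[g]\big),\qquad
V_\partial=\sum_k\sup_{g\in H}\big(2\langle\dot\psi_k,g\rangle-B_k[g]\big)\in(0,\infty].
\]
The first is the classical bound over the directions of finite information.

\begin{proposition}\label{pr:lim}
As $\eta\downarrow0$, $V(\eta)\to V_{\rm reg}$ and $\log(1/\eta)V(\eta)\to V_\partial$.
\end{proposition}

\subsection{The minimax lower bound}

\begin{theorem}\label{th:low}
For every $M>0$,
\[
\liminf_{T\to\infty}\ \inf_{\tilde\psi}\ \sup_{f\in\F_T}\ \E_f\min\Big\{\frac{T}{V_T}\big(\tilde\psi-\psi(f)\big)^2,\,M^2\Big\}\ \ge\ \frac{M^2}{M^2+2},
\]
where the infimum is over all estimators based on the observation of $N$ on $[-A,T]$.
\end{theorem}

The threshold can be understood as follows. The function $f$ can be located only to within about $\eta_T$. At a time when the intensity is below $\eta_T$, one cannot tell on which side of the kink of the ReLU the process lies. The theorem says that such times are of no use to first order. In a parametric submodel the corresponding threshold is $T^{-1/2}$.

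\section{Main results for estimation}\label{sec:est}
\subsection{Construction of the estimator}

Put $\ell=\log^2T$, $\tau=\ell^2$ and $S=T/\log T$. We use the three intervals
\[
I_1=[0,S],\qquad I_2=[S+\tau,2S+\tau],\qquad I_3=[2S+2\tau,T].
\]
Let $\V_J\subset H$ consist of the functions that are, for each type, polynomials of degree at most $\lfloor\beta\rfloor$ on each of $J$ equal bins of $[0,A]$. The value at $*$ is free. Choose powers of two $J_0\asymp T^{1/(2\beta+1)}$ and $J\asymp T^{(\beta+1)/(4\beta)}$.

\emph{Pilot.} Let $\hat f_k$ minimize, over $g\in\V_{J_0}$,
\begin{equation}\label{pilot}
\int_{I_1}\one_{|\omega_t|\le1}\big(X_t(g)^2dt-2X_t(g)\,dN^k_t\big).
\end{equation}

\emph{Direction.} With $\bar\eta_T=\eta_T\exp(\sqrt{\log T})$, let $\hat w^k_t=w_{\bar\eta_T}(X_t(\hat f_k))\one_{|\omega_t|\le\ell}$. Let $\hat g_k\in\V_J$ solve
\begin{equation}\label{direction}
\frac1{|I_2|}\int_{I_2}\hat w_t^k\,X_t(\hat g_k)X_t(g)\,dt=\langle\dot\psi_{\hat f,k},g\rangle\qquad\text{for all }g\in\V_J.
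\end{equation}

\emph{Correction.} Set
\[
\hat\psi=\psi(\hat f)+\sum_k\frac1{|I_3|}\int_{I_3}\hat w^k_tX_t(\hat g_k)\big(dN^k_t-X_t(\hat f_k)\,dt\big),\qquad
\hat V=\sum_k\langle\dot\psi_{\hat f,k},\hat g_k\rangle ,
\]
and truncate $\hat\psi$ to $[-T,T]$. If some step is not well defined, put $\hat\psi=0$ and $\hat V=1$. The procedure requires two linear solves per component. It uses $\beta$, but not $f^0$, $r_0$ or $a_0$.

\subsection{The exact minimax risk}

\begin{theorem}\label{th:up}
We have $\sup_{f\in\F_T}\E_f(\hat\psi-\psi(f))^2\le(1+o(1))V_T/T$. Moreover, under $\P_f$ and along any sequence $f=f_T\in\F_T$,
\[
\hat V/V_T\to1\ \text{ in probability},\qquad \sqrt{T/\hat V}\,\big(\hat\psi-\psi(f)\big)\xrightarrow{d}\mathcal N(0,1).
\]
\end{theorem}

Let $\mathcal R_T=\inf_{\tilde\psi}\sup_{f\in\F_T}\E_f(\tilde\psi-\psi(f))^2$. Theorems \ref{th:low} and \ref{th:up} and Proposition \ref{pr:lim} give our main conclusion.

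\begin{corollary}\label{cor:main}
We have $\mathcal R_T\sim V_T/T$. In particular,
\[
T\,\mathcal R_T\to V_{\rm reg}\qquad\text{and}\qquad T\log T\;\mathcal R_T\to\Big(2+\frac1\beta\Big)V_\partial .
\]
\end{corollary}

The interval $\hat\psi\pm z_{1-\alpha/2}(\hat V/T)^{1/2}$, with $z_{1-\alpha/2}$ the normal quantile, has asymptotic level $1-\alpha$ uniformly over $\F_T$. The user need not know which regime holds, or whether the intensity vanishes at all. If all $h^0_{l,k}\ge0$, then $B_k=0$ and $V_{\rm reg}$ is the variance in the convolution theorem of \cite{DR}.

The next result shows that the term $1/\beta$ cannot be seen in parametric submodels.

\begin{proposition}\label{pr:par}
Let $W$ be a finite-dimensional space of $C^\beta$ parameters. There is an estimator, depending on $f^0$ and $W$, whose maximal quadratic risk over $\F_T\cap(f^0+W)$ is at most $(1+o(1))V(T^{-1/2})/T$. If $V_\partial<\infty$, this bound equals $(2+o(1))V_\partial/(T\log T)$.
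\end{proposition}

\subsection{Application to refractory networks}

Write $a_k=-h^0_{k,k}(0)$ and $\mu_k=\E_{f^0}\lambda^k_0$. We consider two conditions.
\begin{enumerate}
\item[(R1)] For every $k$, $a_k>0$ and $\max_uh^0_{k,k}(u)>-a_k/3$.
\item[(R2)] For $l\ne k$, $h^0_{l,k}(0)<a_k$ and $(3+\nu_k^0/a_k)\,\|(h^0_{k,l})_-\|_\infty<\nu^0_l$.
\end{enumerate}
The first says that each component inhibits itself just after an event and then recovers. The second says that self-inhibition dominates the cross effects, and it is void if $K=1$. For example, (I), (R1) and (R2) hold for $h^0_{l,k}(u)=c_{l,k}e^{-b_{l,k}u}$ with $b_{l,k}>0$, provided that $-\nu_k^0/2<c_{k,k}<0$, $b_{k,k}A>\log3$, and the $|c_{l,k}|$, $l\neq k$, are small enough.

\begin{theorem}\label{th:ref}
Under {\rm(R1)}, $\ker B_k=\R f^0_k$ for every $k$, and
\[
T\,\mathcal R_T\to\sum_k\frac{\langle\dot\psi_k,f^0_k\rangle^2}{\mu_k}.
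\]
If {\rm(R2)} also holds, $B_k$ is boundedly invertible on $(f_k^0)^\perp$. When the limit above is zero, we then have
\[
T\log T\;\mathcal R_T\to\Big(2+\frac1\beta\Big)\sum_k\langle\dot\psi_k,B_k^{-1}\dot\psi_k\rangle\in(0,\infty).
\]
\end{theorem}

The efficient variances for $\nu_k$ and $\rho_{l,k}$ are therefore $(\nu^0_k)^2/\mu_k$ and $(\rho^0_{l,k})^2/\mu_k$. These are the variances of the model in which each $f_k$ is known up to a scalar factor. The second regime contains $\rho_{l,k}/\nu_k$, and it contains $\rho_{l,k}$ when the edge is absent. In that case, by Theorem \ref{th:up}, the test that rejects when $|\hat\psi|>z_{1-\alpha/2}(\hat V/T)^{1/2}$ has asymptotic level $\alpha$. Its power tends to one along all sequences in $\F_T$ with $|\rho_{l,k}|\sqrt{T\log T}\to\infty$.

\section{Discussion}\label{sec:disc}

The results cover finite memory, $\beta>1$, and inhibition satisfying (I). They do not cover delayed inhibition with an interior minimum, or components that two events can silence. In those cases $B_k$ need not have the structure used below. The estimator needs a lower bound on the smoothness. A conservative choice costs less than a factor $3/2$ in the variance, and we do not know whether exact adaptation is possible. Since the expansion \eqref{expansion} is in $\log(1/\eta)$, the limits in Corollary \ref{cor:main} are approached slowly, and $\hat V$ should be used in practice.

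We have not proved a Bernstein--von Mises theorem, but Theorem \ref{th:low} restricts the form that one can take. When $V_\partial<\infty$, no centring can be asymptotically normal, uniformly over $\F_T$, with a variance below $(2+1/\beta)V_\partial/(T\log T)$. Whether some natural prior attains this value is open.

\section{Proofs of Section \ref{sec:eff}}\label{sec:p2}

All estimates below are uniform over $f\in\F_T$, for $T$ large. A quantity is \emph{small} if it is $O(T^{-c})$ for some $c>0$, and \emph{negligible} if this holds for every $c$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We write $x\lesssim y$ for $x\le Cy$, and $x\ple y$ for $x\le C(\log T)^Cy$. By interpolation, $\|f-f^0\|_{C^1}$ is small on $\F_T$. The lemmas of Section \ref{sec:tech} do not depend on the rest of the paper, and we use their notation. In particular, $j_f$ is the density of the stationary window with respect to $d\omega$.

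\subsection{Proof of Theorem \ref{th:op}}

Fix $k$. For bounded measurable $\varphi$, let $M_f(\varphi)[g]=\E_f[\varphi(X(f_k))X(g)^2]$. Write $\omega+z$ for $\omega\cup\{z\}$ if $z\in E$, and $\omega+*=\omega$. Expanding the square and using \eqref{mecke}, we find that $M_f(\varphi)$ is the sum of the multiplication by $p$ and of the integral operator with kernel $m$, where $m(*,*)=0$ and otherwise
\[
p(z)=\int\varphi(X_{\omega+z}(f_k))\,j_f(\omega+z)\,d\omega,\qquad
m(z,y)=\int\varphi(X_{\omega+z+y}(f_k))\,j_f(\omega+z+y)\,d\omega .
\]
We call $r_f(\varphi;z)=(p(z),m(z,\cdot))\in\R\times L_1(\bar E)$ the \emph{row} at $z$. By the Schur test, the norm of a symmetric operator of this form is at most the supremum of the norms of its rows.

In the next lemma, either $z,z'$ have the same type and $|z-z'|$ is the distance between their ages, or $z=z'=*$. The symbol $\epsilon_f$ denotes a small quantity which is zero when $f=f^0$.

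\begin{lemma}\label{lem:rows}
There are $\alpha,x_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] For a fixed bounded Lipschitz $\varphi$, the functions $p$ and $m$ are bounded, and
\[
\|r_f(\varphi;z)-r_{f^0}(\varphi;z')\|\lesssim|z-z'|^\alpha+\epsilon_f .
\]
\item[(b)] There are uniformly bounded rows $r_{f,x}(z)$, $|x|\le x_0$, such that
\[
\|r_{f,x}(z)-r_{f^0,x'}(z')\|\lesssim(|x-x'|+|z-z'|)^\alpha+\epsilon_f
\]
and, for $\varphi$ supported in $[-x_0,x_0]$,
\[
r_f(\varphi;z)=\int\varphi(x)\,r_{f,x}(z)\,dx+\|\varphi\|_\infty\times\text{negligible}.
\]
For $f=f^0$ the last term is absent and $\|m\|_\infty\lesssim\|\varphi\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The norm of a row is the supremum, over $|\gamma_0|\le1$ and $\|\gamma\|_\infty\le1$, of
\begin{equation}\label{rowtest}
\int\varphi(X_{\omega+z}(f_k))\Big(\gamma_0+\sum_y\gamma(y)\Big)j_f(\omega+z)\,d\omega .
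\end{equation}
Here $y$ ranges over $\omega\cup\{*\}$ if $z\in E$, and over $\omega$ if $z=*$. We write $j_f$ as an integral over the previous window $\omega^-$, put $n=1+|\omega|+|\omega^-|$, and use two consequences of Lemma \ref{lem:dens}(a) and the Cauchy--Schwarz inequality.

(F1) Under the measures of Lemma \ref{lem:dens}(a), the probability that the age of $z$ is within $Cn\delta$ of an age in $\omega$ or $\omega^-$ is $O(\delta^{1/2})$. To see this, distinguish the cases $n\le\delta^{-1/2}$ and $n>\delta^{-1/2}$. With any polynomial weight in $n$, this event therefore contributes $O(\delta^{1/4})$.

(F2) If an integrand is bounded by a polynomial in $n$ times $\bar q_f+\bar q_{f^0}$, replacing $\pi_f$ by $\pi_{f^0}$ changes the integral by $O(\|\pi_f-\pi_{f^0}\|_{TV}^{1/2})$. This is $\epsilon_f$ by Lemma \ref{lem:coup}(c).

(a) Boundedness follows from Lemma \ref{lem:dens}(a,b). Let $\delta=|z-z'|+\|f-f^0\|_\infty$. Passing from $(f,z)$ to $(f^0,z')$ changes the argument of $\varphi$ by $O(n\delta)$. The change in $j_f$ is controlled by Lemma \ref{lem:dens}(c), (F1) and (F2). This gives the claim with any $\alpha\le1/4$.

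(b) Let $D=\{z\in E:f^0_k(z)<0\}$ and $2x_0=\min_{k'}(\nu^0_{k'}-2\max_l\|(h^0_{l,k'})_-\|_\infty)$. By (I)(b), the part of $D$ of each type is an interval, on which the derivative $f_k'$ lies in $[c_0/2,C]$.

A configuration with at most two points in $D$ has $X(f^0_k)\ge2x_0$. It also has $X(f_k)>x_0$, unless it has at least $x_0T^{a_0}-1$ points. By Lemma \ref{lem:dens}(a,b), we may thus insert $\one\{|\omega\cap D|\ge2\}$ in \eqref{rowtest} at a negligible cost, and at no cost if $f=f^0$.

For the term indexed by $y$, average over all ordered pairs $(z_1,z_2)$ of distinct points of $\omega\cap D$ with $z_1\ne y$. There is at least one such pair. For the term $\gamma_0$, average over all ordered pairs. By \eqref{mecke}, expression \eqref{rowtest} becomes
\[
\int d\omega\int_Ddz_2\;c(\omega,z_2)\int_Ddz_1\;\varphi\big(X_{\omega+z+z_1+z_2}(f_k)\big)\,j_f(\omega+z+z_1+z_2).
\]
The factor $c$ is linear in $(\gamma_0,\gamma)$ and satisfies $|c|\lesssim1+|\omega|$. It does not depend on $z_1$, on $f$, or on the age of $z$. For each type of $z_1$, change variables from the age of $z_1$ to the argument $x$ of $\varphi$. This yields the stated representation, where $r_{f,x}(z)$ acts on $(\gamma_0,\gamma)$ by
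\begin{equation}\label{level}
\sum_l\int d\omega\int_Ddz_2\;c(\omega,z_2)\,\frac{j_f(\omega+z+z_1+z_2)}{f_k'(z_1)} .
\end{equation}
Here $z_1=(u_1,l)\in D$ solves $X_{\omega+z+z_1+z_2}(f_k)=x$, and the integrand is zero if there is no solution. Lemma \ref{lem:dens}(a,b) shows that these rows are bounded.

We now compare \eqref{level} at $(f,x,z)$ and at $(f^0,x',z')$. Let $\delta=|x-x'|+|z-z'|+\|f-f^0\|_{C^1}$, and fix $\omega,\omega^-$ and the types of $z_1,z_2$. If both solutions exist, their ages differ by $O(n\delta)$. If only one exists, it is within $O(n\delta)$ of an endpoint of its interval.

As a function of the age $u_2$ of $z_2$, each solution $u_1$ is defined on an interval and decreases with slope in $[-C,-1/C]$. Hence, outside a set of $u_2$ of measure $O(n^2\delta)$, the following holds. Either no solution exists, or both do and $u_1,u_2$ are at distance more than $Cn\delta$ from each other and from all ages in $z$, $\omega$ and $\omega^-$.

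On the exceptional set we use Lemma \ref{lem:dens}(b). Off this set we use Lemma \ref{lem:dens}(c), with a multiple of $n\delta$ in place of $\delta$, and we note that $1/f_k'(z_1)$ changes by $O(n\delta^{\min(1,\beta-1)})$. The remaining way to be crowded involves $z$ alone and is covered by (F1). With (F2), we obtain the H\"older bound for $\alpha=\min(\beta-1,1/4)$.

Finally let $f=f^0$. In the integral defining $m(z,y)$, the set $\omega$ contains a point $z_1\in D$. Extracting it with \eqref{mecke}, applying Lemma \ref{lem:dens}(b) to $\{z,y,z_1\}$ and changing variables as before gives $\|m\|_\infty\lesssim\|\varphi\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:op}]
Let $B_{(x)}$ be the operator with rows $r_{f^0,x}$, and let $B_k=B_{(0)}$. By Lemma \ref{lem:rows}(b), $B_{(x)}$ is a norm limit of operators $M_{f^0}(\varphi)$ with $\varphi\ge0$. It is therefore symmetric and nonnegative, and it is H\"older in $x$. This also proves \eqref{defB}, which gives $B_k[f^0_k]=0$ and so $B_kf_k^0=0$.

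Let $\chi_0$ be a Lipschitz function with values in $[0,1]$, supported in $[-x_0,x_0]$ and equal to one on $[-x_0/2,x_0/2]$. For $\eta<x_0/2$,
\begin{equation}\label{split}
\Gamma_k(\eta)=M_{f^0}\big((1-\chi_0)w_0\big)+\int_\eta^{x_0}\chi_0(x)B_{(x)}\frac{dx}x ,
\end{equation}
and the expansion follows.

Taking $\omega^-=\emptyset$ shows that $j_{f^0}(\emptyset)$ and $j_{f^0}(\{z\})$ are bounded below. On these configurations $X(f^0_k)$ lies in $[2x_0,C]$. Hence
\[
\Gamma_k(\eta)[g]\gtrsim g(*)^2+\int_E(g(*)+g(z))^2dz\gtrsim\|g\|_2^2,
\]
an argument also used in \cite{DRR,DR}. The last assertion follows by monotone convergence.
\end{proof}

We record the consequences needed later. Let $g_{T,k}=\Gamma_k(\eta_T)^{-1}\dot\psi_k$.

\begin{lemma}\label{lem:unif}
For $f\in\F_T$ and $T^{-1}\le\eta\le T^{-1/4}$, in operator norm,
\begin{equation}\label{unif}
\Gamma_{f,k}(\eta)=\log(1/\eta)B_k+R_k+\sm,\qquad M_f(\one_{[-\eta,\eta]})=2\eta\,(B_k+\sm),\qquad \|M_f(1)\|\lesssim1 .
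\end{equation}
Moreover,
\begin{equation}\label{Bdom}
(\log T)\,B_k\lesssim\Gamma_k(\eta_T),\qquad 1/\log T\lesssim V_T\lesssim1 .
\end{equation}
The function $g_{T,k}$ satisfies $\|g_{T,k}\|_2\lesssim1$. It is piecewise H\"older, with fixed pieces, a fixed exponent and norm $\ple1$.
\end{lemma}

\begin{proof}
For \eqref{unif}, split $w_\eta$ as in \eqref{split} and apply Lemma \ref{lem:rows} and the Schur test. The bounds \eqref{Bdom} and $\|g_{T,k}\|_2\lesssim1$ follow from \eqref{expansion}.

Let $p,m$ correspond to $\Gamma_k(\eta_T)$. The term $\omega=\emptyset$ shows that $p\ge c>0$. By Lemma \ref{lem:rows}, both $\|m\|_\infty$ and the H\"older norm of the rows are $O(\log T)$. The inequality $\|\cdot\|_2^2\le\|\cdot\|_\infty\|\cdot\|_1$ then shows that $z\mapsto m(z,\cdot)$ is $\alpha/2$-H\"older in $L_2$, with norm $O(\log T)$. We conclude from
\[
g_{T,k}(z)=\frac{\dot\psi_k(z)-\langle m(z,\cdot),g_{T,k}\rangle}{p(z)} .\qedhere
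\]
\end{proof}

\subsection{Proof of Proposition \ref{pr:lim}}

We treat each $k$ separately and use $\langle\dot\psi_k,\Gamma^{-1}\dot\psi_k\rangle=\sup_g(2\langle\dot\psi_k,g\rangle-\Gamma[g])$. Testing with a fixed $g\in\ker B_k$ gives $\liminf V(\eta)\ge V_{\rm reg}$. Testing with $g/\log(1/\eta)$, for fixed $g\in H$, gives $\liminf\log(1/\eta)V(\eta)\ge V_\partial$.

The maximizers $g_\eta$ are bounded in $H$ and satisfy $B_k[g_\eta]\to0$. Any weak limit $g$ thus lies in $\ker B_k$. For $\eta\le\eta_0$ we have $\Gamma_k(\eta)\ge\Gamma_k(\eta_0)$. By weak lower semicontinuity, the maxima along the subsequence have upper limit at most $2\langle\dot\psi_k,g\rangle-\Gamma_k(\eta_0)[g]$. Letting $\eta_0\downarrow0$ gives $\limsup V(\eta)\le V_{\rm reg}$.

Finally, for a fixed and sufficiently small $\eta_0$, \eqref{expansion} gives
\[
\Gamma_k(\eta)=\Gamma_k(\eta_0)+\log(\eta_0/\eta)B_k+O(\eta_0^\alpha)\ge\log(\eta_0/\eta)B_k .
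\]
Hence $V(\eta)\le V_\partial/\log(\eta_0/\eta)$. \qed

\subsection{Proof of Theorem \ref{th:low}}

The loss is bounded. By Lemma \ref{lem:coup}(b), we may therefore assume that the process starts from an empty window at time $t_0=-A-\tau$ and is observed on $[t_0,T]$. Fix a sufficiently small $\kappa>0$. In this proof only, put
\[
J=\lceil T^{1/(2\beta+1)-\kappa}\rceil,\qquad \eta=\eta_TT^{-\kappa},\qquad \varepsilon=c_1J^{-\beta}.
\]
Then $T\eta^2/J\le T^{-\kappa}$, $\eta\le T^{-\kappa}$, $1/\eta\lesssim T/J$ and $J/\varepsilon^2\lesssim T^{1-\kappa}$.

\emph{Step 1: the prior.} Let $\phi\ge0$ be smooth and supported in $[-1,1]$, with $\sum_{i\in\mathbb Z}\phi(\cdot-i)=1$. For $j=(i,l)$ with $0\le i\le J$, let $z_j=(iA/J,l)$. Let $\phi_j(u,l')=\phi(Ju/A-i)\one_{l'=l}$ and $\phi_j(*)=0$. Consider
\[
f_k=e^{s_k}\tilde f_k,\qquad \tilde f_k=f^0_k+\sum_j\theta_{k,j}\phi_j .
\]
The coordinates of $\vartheta=(s_k,\theta_{k,j})$ are independent, with density proportional to $(1-x^2/\varepsilon^2)_+^3$. If $c_1$ and $\kappa$ are small enough, then $f\in\F_T$ almost surely.

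Put $\sigma_k=g_{T,k}(*)/\nu_k^0$ and $\gamma_k=g_{T,k}-\sigma_kf_k^0$, so that $\gamma_k(*)=0$. Let $\gamma_k^J=\sum_j\gamma_k(z_j)\phi_j$. By Lemma \ref{lem:unif}, $|\sigma_k|\lesssim1$, $\|\gamma^J_k\|_\infty\ple1$, and $\|\gamma_k^J-\gamma_k\|_2$ is small.

\emph{Step 2: a more informative experiment.} Let $\chi$ be smooth with values in $[0,1]$, equal to zero on $(-\infty,1/2]$ and to one on $[1,\infty)$. Put $a(y)=y\,\chi(y/\eta)^4$. Let $b$ be the convolution of $y_+$ with a smooth symmetric probability density, rescaled to be supported in $[-\eta,\eta]$. Then $a\le y_+\le b$, with equality for $|y|\ge\eta$. With $u(y)=1+\one_{y\ge-\eta}/\max(y,\eta)$, direct differentiation gives
\begin{equation}\label{ab}
b-a\lesssim\eta\,\one_{|y|\le\eta},\qquad a\,|(\log a)''|+|b'|+b''\lesssim u,\qquad a\,|(\log a)''|^2\lesssim\eta^{-3}.
\end{equation}

Write $Y^k_t=X_t(\tilde f_k)$. We replace $N^k$ by three separately observed processes, with intensities
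\[
e^{s_k}a(Y^k_t),\qquad e^{s_k}\big((Y^k_t)_+-a(Y_t^k)\big),\qquad e^{s_k}\big(b(Y^k_t)-(Y^k_t)_+\big).
\]
Only the first two enter the windows. Their sum is the original process, so a lower bound in the new experiment suffices. Points of the first kind are called \emph{regular}, and the others \emph{flagged}. The joint density $P$ of $\vartheta$ and the data is proportional to the prior density times
\[
\prod_k\ e^{s_kn_k}\prod_{t\text{ regular}}a(Y^k_t)\ \times\ \exp\Big(-e^{s_k}\int_{t_0}^Tb(Y^k_t)\,dt\Big)\ \times\ \Phi_k .
\]
Here $n_k$ counts the points of all three kinds, and $\Phi_k$ depends on $\vartheta$ only through the values of $Y^k$ at the flagged times.

\emph{Step 3: a data-dependent direction.} Let $n_j(t)$ be the number of points of $\omega_t$ in the support of $\phi_j$. Let $Z_{k,j}$ be the sum of $n_j(t)$ over the flagged times of component $k$. Put
\[
\Z_k=\{j:Z_{k,j}\ge1\},\qquad v_k=\sum_{j\notin\Z_k}\gamma_k(z_j)\phi_j .
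\]
Let $\partial$ be the derivative in $\vartheta$ that moves $s_k$ at speed $\sigma_k$ and $\theta_{k,j}$ at speed $\gamma_k(z_j)\one_{j\notin\Z_k}$. This direction depends on the data but not on $\vartheta$. Since $X_t(v_k)=0$ at every flagged time of component $k$, the factors $\Phi_k$ are constant along it.

For fixed data, $P$ is therefore $C^2$ and compactly supported along each line in this direction. On such a line, $\partial P=0$ on $\{P=0\}$, and $\partial^2P=0$ almost everywhere on $\{P=0\}$. Let $\tilde\psi$ be an estimator, let $\zeta=(T/V_T)^{1/2}(\tilde\psi-\psi(f))$, and let $\zeta_M$ be its truncation to $[-M,M]$. Integrate by parts in $\vartheta$ for fixed data, and then integrate over the data. With $\E$ denoting the joint expectation, this gives
\begin{equation}\label{ibp}
\E[\zeta_M\,\partial\log P]=(T/V_T)^{1/2}\,\E[\one_{|\zeta|<M}\,\partial\psi],\qquad \E(\partial\log P)^2=\E[-\partial^2\log P].
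\end{equation}
The bounds below show that $\partial^2\log P$ is integrable, which justifies the second integration.

\emph{Step 4: few coordinates are frozen.} Condition on $\vartheta$ and drop the index $k$. Define
\[
W_j=\sum_{t\text{ regular}}|(\log a)''(Y_t)|\,n_j(t),\qquad U_j=\int_{t_0}^Tu(Y_t)n_j(t)\,dt,\qquad \Lambda_j=\eta\int_{t_0}^T\one_{|Y_t|\le\eta}\,n_j(t)\,dt .
\]
We also view $Z_j,W_j,U_j,\Lambda_j$ as increasing processes in the terminal time. By \eqref{ab}, the compensators of $Z_j$ and $W_j$ have increments at most constant multiples of those of $\Lambda_j$ and $U_j$. By \eqref{ab} and Lemma \ref{lem:coup}(a), all four variables have second moments bounded by a power of $T$. Events of negligible probability can thus be ignored in the expectations below, by the Cauchy--Schwarz inequality.

Let $\iota_j$ be the indicator of the support of $\phi_j$. Then $n_j(t)\le X_t(\iota_j)^2$ and $\|\iota_j\|_2^2\lesssim1/J$. By \eqref{unif}, the integrands of $\Lambda_j$ and $U_j$ have stationary means $\lesssim\eta^2/J$ and $\ple1/J$. When $|\omega_t|\le\ell$, they are $\ple\eta$ and $\ple1/\eta$. We apply Lemma \ref{lem:conc} on $[0,T]$ and these uniform bounds on $[t_0,0]$. W.o.p., and hence also in expectation,
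\[
\Lambda_j\ple T\eta^2/J+\eta\lesssim T^{-\kappa},\qquad U_j\ple T/J+1/\eta\lesssim T/J .
\]
Consequently $\E Z_j\ple T^{-\kappa}$ and $\E W_j\ple T/J$.

The processes $Z_j$ and $W_j$ have no common jumps, so $Z_jW_j=\int Z_{j,t-}\,dW_{j,t}+\int W_{j,t-}\,dZ_{j,t}$. Compensating each integral gives $\E[Z_jW_j]\lesssim\E[Z_jU_j]+\E[W_j\Lambda_j]$. Summing over $j$, we obtain
\begin{equation}\label{frozen}
\E|\Z_k|\ple JT^{-\kappa},\qquad \E\sum_jZ_j(W_j+U_j)\ple T^{1-\kappa}.
\end{equation}
We have $\partial\psi=\sum_ke^{s_k}\langle\dot\psi_{f,k},\sigma_k\tilde f_k+v_k\rangle$ and $\|v_k-\gamma_k^J\|_2^2\ple|\Z_k|/J$. Therefore
\begin{equation}\label{dpsi}
\E|\partial\psi-V_T|\ \text{ is small}.
\end{equation}

\emph{Step 5: the information.} The prior contributes a term to $-\partial^2\log P$ whose expected absolute value is $\ple J/\varepsilon^2\lesssim T^{1-\kappa}$. The likelihood contributes $\sum_kQ_k(v_k)$, where, dropping $k$ again,
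\[
Q(\gamma)=-\sum_{t\text{ regular}}(\log a)''(Y_t)X_t(\gamma)^2+e^s\int_{t_0}^T\big(b''(Y_t)X_t(\gamma)^2+2\sigma b'(Y_t)X_t(\gamma)+\sigma^2b(Y_t)\big)dt .
\]
When all windows have at most $\ell$ points, $X_t(v)$ and $X_t(\gamma^J)$ are $\ple1$, and their difference is $\ple\sum_{j\in\Z}n_j(t)$. Hence $|Q(v)-Q(\gamma^J)|\ple\sum_jZ_j(W_j+U_j)$ w.o.p. By \eqref{frozen}, $\E|Q(v)-Q(\gamma^J)|\ple T^{1-\kappa}$.

The function $\gamma^J$ is deterministic, so we may compensate the sum in $Q(\gamma^J)$. The resulting integrand is zero if $Y_t<-\eta$. If $Y_t>\eta$, it equals $e^sX_t(\sigma\tilde f+\gamma^J)^2/Y_t$. If $|Y_t|\le\eta$, it is $\lesssim\eta^{-1}X_t(\gamma^J)^2+\sigma^2\eta$ in absolute value.

The interval $[t_0,0]$ contributes $\ple1/\eta$. On $[0,T]$ we may use the stationary law, at a negligible cost. Both $\sigma\tilde f+\gamma^J-g_T$ and $\gamma^J-\gamma$ are small in $L_2$, and $B[\gamma]=B[g_T]$ because $Bf^0=0$. Thus \eqref{unif} and \eqref{Bdom} give
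\begin{align*}
T^{-1}\,\E Q(\gamma^J)&\le\Gamma(\eta)[g_T]+CB[g_T]+\sm\\
&=\Gamma(\eta_T)[g_T]+(\kappa\log T+C)B[g_T]+\sm\\
&\le(1+C\kappa+o(1))\,\Gamma(\eta_T)[g_T]+\sm ,
\end{align*}
with $C$ independent of $\kappa$. We sum over $k$. Small terms are $o(V_T)$ by \eqref{Bdom}, so
\[
\E(\partial\log P)^2\le(1+C\kappa+o(1))\,TV_T .
\]

\emph{Step 6: conclusion.} Let $\varrho=\E\zeta_M^2$, so that $\P(|\zeta|<M)\ge1-\varrho/M^2\geq0$. By \eqref{ibp}, \eqref{dpsi} and the Cauchy--Schwarz inequality,
\[
(1+C\kappa+o(1))\,\varrho\ \ge\ (1-\varrho/M^2)^2-o(1)\ \ge\ 1-2\varrho/M^2-o(1),
\]
uniformly in $\tilde\psi$. The maximal risk is at least the Bayes risk $\varrho$. Let $T\to\infty$ and then $\kappa\to0$. \qed

\section{Proofs of Section \ref{sec:est}}

\subsection{Proof of Theorem \ref{th:up}}

Restart the process $\tau$ time units before each $I_i$ and apply Lemma \ref{lem:coup}(b). Up to a negligible total variation distance, the data on $I_1,I_2,I_3$ are three independent stationary segments. Since $|\hat\psi|\le T$, we may assume that they are exactly so. We drop the index $k$ where possible.

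\emph{Step 1: the pilot.} We show that
\begin{equation}\label{pil}
d=\hat f-f\quad\text{satisfies}\quad\|d\|_\infty\ple\eta_T\quad\text{w.o.p.}
\end{equation}
On windows with at most one point, the intensity is $X_t(f)$, by (I)(a). In terms of $g(*)$ and $z\mapsto g(*)+g(z)$, problem \eqref{pilot} splits into a polynomial regression on each bin and a regression on a constant for empty windows.

Fix a bin and an orthonormal basis $e$ of its polynomials, so that $|e|\lesssim\sqrt{J_0}$. The expected Gram matrix is $\int ee^\top j_f(\{z\})\,dz$, whose eigenvalues are bounded above and away from zero. By Lemma \ref{lem:conc}, the empirical Gram matrix differs from it by $\ple\sqrt{J_0/T}$ w.o.p. In particular, the fraction of time spent in the bin is $O(1/J_0)$.

The martingale part of the normalized normal equations has jumps $\lesssim\sqrt{J_0}/S$ and, on this event, predictable variation $\lesssim1/S$. It is $\ple T^{-1/2}$ w.o.p., by \eqref{bern}. The error of polynomial approximation is $O(J_0^{-\beta})$, and it contributes $O(J_0^{-\beta-1/2})$. Multiplying by $\sqrt{J_0}$ bounds the error on the bin by $\ple\eta_T$. Empty windows are treated in the same way, and a union bound proves \eqref{pil}.

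\emph{Step 2: the weights.} Condition on a pilot satisfying \eqref{pil}. Where $|\omega_t|\le\ell$, we have $|X_t(d)|\ple\eta_T$, and so $|X_t(d)|=o(\bar\eta_T)$ uniformly. Where $\hat w_t>0$, it follows that
\begin{equation}\label{linear}
\lambda_t=X_t(f),\qquad \hat w_t\lambda_t=1+o(1),\qquad \hat w_t\le1/\eta_T .
\end{equation}
Let $G[g]=\E_f[\hat w\,X(g)^2]$, with $\hat f$ held fixed. On $\{|\omega|\le\ell\}$,
\[
(1-o(1))\,w_{2\bar\eta_T}(X(f))\le\hat w\le(1+o(1))\,w_{\bar\eta_T/2}(X(f)).
\]
The windows with $|\omega|>\ell$ make a negligible contribution to $\Gamma_f(2\bar\eta_T)$ in operator norm. This follows from $X_\omega(g)^2\le(1+|\omega|)X_\omega(g^2)$, \eqref{mecke} and Lemma \ref{lem:dens}(a,b). Since $\log\bar\eta_T\sim\log\eta_T$, \eqref{unif} and \eqref{Bdom} give
\begin{equation}\label{G}
(1-o(1))\,\Gamma(\eta_T)\le G\le(1+o(1))\,\Gamma(\eta_T).
\end{equation}

\emph{Step 3: the empirical forms.} Let $G_i[g,g']=|I_i|^{-1}\int_{I_i}\hat w_tX_t(g)X_t(g')\,dt$ for $i=2,3$. In an orthonormal basis of $\V_J$, the integrand is a nonnegative matrix of norm $\ple J/\eta_T$, and its mean has norm $\ple1$. By Lemma \ref{lem:conc}, w.o.p.,
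\begin{equation}\label{gram}
\|G_2-G\|_{\V_J}\ple\sqrt{J/(T\eta_T)} .
\end{equation}
This is small, because $J\le T^{1/2}$ and $\beta/(2\beta+1)<1/2$. Let $g_J\in\V_J$ solve \eqref{direction} with $G$ in place of $G_2$. Then $\hat g$ is well defined, both $\|g_J\|_2$ and $\|\hat g\|_2$ are bounded, and $\|\hat g-g_J\|_2\ple\sqrt{J/(T\eta_T)}$.

Next let $g\in\V_J$ and $d'$ be independent of the segment $I_i$, with $\|g\|_2\lesssim1$ and $\|d'\|_\infty\ple\eta_T$. The function $F=\hat wX(g)X(d')$ satisfies $|F|\ple\sqrt J$ and $F^2\ple\eta_T\hat wX(g)^2$. Lemma \ref{lem:conc} and $J\le T\eta_T$ give, w.o.p.,
\begin{equation}\label{scalar}
|(G_i-G)[g,d']|\ple\sqrt{\eta_T/T}.
\end{equation}

\emph{Step 4: the remainder.} By \eqref{linear} and (D), before truncation,
\[
\hat\psi-\psi(f)=\mathcal M(\hat g)+\sum_k\Delta_k+O(\|d\|_\infty^2),
\]
where
\[
\mathcal M(g)=\sum_k\frac1{|I_3|}\int_{I_3}\hat w^k_tX_t(g_k)\,(dN^k_t-\lambda^k_tdt),\qquad \Delta=\langle\dot\psi_{\hat f},d\rangle-G_3[\hat g,d].
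\]
Let $d_J$ be the orthogonal projection of $d$ on $\V_J$. This projection is bounded in sup-norm and $\hat f\in\V_J$. Hence $\|d_J\|_\infty\ple\eta_T$ and $\|d-d_J\|_\infty\lesssim J^{-\beta}$. By \eqref{direction},
\begin{align*}
\Delta={}&\big(\langle\dot\psi_{\hat f},d-d_J\rangle-G[\hat g,d-d_J]\big)-(G_3-G)[\hat g,d]\\
&+(G_2-G)[g_J,d_J]+(G_2-G)[\hat g-g_J,d_J].
\end{align*}
The first term is $\ple J^{-\beta}$. The next two are $\ple\sqrt{\eta_T/T}$ by \eqref{scalar}. For the last one, apply \eqref{scalar} to each of the $O(J)$ basis vectors of $\V_J$. This bounds it by
\[
\ple\|\hat g-g_J\|_2\,\sqrt J\,\sqrt{\eta_T/T}\ple J/T .
\]
Since $\beta>1$, each of $J^{-\beta}$, $\sqrt{\eta_T/T}$, $J/T$ and $\eta_T^2$ is $T^{-1/2}$ times a small quantity. Therefore, w.o.p.,
\begin{equation}\label{lin}
\hat\psi-\psi(f)=\mathcal M(\hat g)+T^{-1/2}\times\sm .
\end{equation}

\emph{Step 5: variance and normality.} Let $g^*_k$ be the projection of $g_{T,k}$ on $\V_J$. By Lemma \ref{lem:unif}, $\|g_k^*\|_\infty\ple1$ and $\|g^*_k-g_{T,k}\|_2$ is small. We have
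\[
\hat V=\sum_k\sup_{g\in\V_J}\big(2\langle\dot\psi_{\hat f,k},g\rangle-G_{2,k}[g]\big).
\]
Use \eqref{G} and \eqref{gram}, together with the fact that $\|\dot\psi_{\hat f}-\dot\psi\|_2$ is small. Enlarging $\V_J$ to $H$ gives $\hat V\le(1+o(1))V_T$, and testing with $g^*$ gives the reverse inequality. These bounds hold w.o.p., with a deterministic $o(1)$. In the same way, each of
\[
\sum_kG_k[\hat g_k],\qquad \sum_kG_k[\hat g_k,g^*_k],\qquad \sum_kG_k[g^*_k]
\]
equals $(1+o(1))V_T$. Hence $\sum_kG_k[\hat g_k-g_k^*]=o(V_T)$.

Given the first two segments, $\mathcal M(g)$ is centred, with variance $(1+o(1))T^{-1}\sum_kG_k[g_k]$ by \eqref{linear}. Together with \eqref{lin}, this proves the risk bound, because the exceptional events contribute at most $O(T^2)$ times a negligible probability.

It also shows that $\mathcal M(\hat g)-\mathcal M(g^*)=o_P(\sqrt{V_T/T})$. The jumps of $(T/V_T)^{1/2}\mathcal M(g^*)$ are $\ple1/(\eta_T\sqrt T)$, which is small. Its predictable variation is $(1+o(1))\sum_kG_{3,k}[g^*_k]/V_T$. This tends to one in probability by Lemma \ref{lem:conc}, since the integrand is nonnegative and $\ple1/\eta_T$. The martingale central limit theorem completes the proof. \qed

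\subsection{Proof of Proposition \ref{pr:par}}

Enlarging $W$, we may assume that $W=W_1\times\dots\times W_K$. Minimize \eqref{pilot} over $f^0_k+W_k$. The expected Gram matrix is positive definite and there is no approximation error. As in Step 1 above, $\|d\|_\infty\ple T^{-1/2}$ w.o.p.

Now repeat the construction and Steps 2 to 4, with $T^{-1/2}$ in place of $\eta_T$, $W_k$ in place of $\V_J$, $J=1$ in the bounds, and $d_J=d$. The right-hand side of \eqref{gram} becomes $T^{-1/4}$, and the remainder in \eqref{lin} is $\ple T^{-3/4}$. The upper bound of Step 5, obtained by enlarging $W_k$ to $H$, gives the variance $(1+o(1))V(T^{-1/2})/T$. The last assertion follows from Proposition \ref{pr:lim}. \qed

\subsection{Proof of Theorem \ref{th:ref}}

Fix $k$, and write $a=a_k$, $\nu=\nu^0_k$, $h=h^0_{k,k}$ and $X_\omega=X_\omega(f^0_k)$. By (I) and (R1), $h$ is an increasing bijection from an interval $(0,u_0)$ onto $(-a,-a')$, where $0\le a'<a/3$. Also $\nu>2a$. We call a point of type $k$ with age in $(0,u_0)$ a \emph{tuning point}.

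By Lemma \ref{lem:rows}, $B_k$ is the sum of the multiplication by a continuous function $p$ and of an integral operator with a bounded kernel. The latter is compact. It maps $H$ into continuous functions, as in the proof of Lemma \ref{lem:unif}.

Call $\omega$ \emph{critical} if its ages are distinct, $X_\omega=0$, and each of its points is born with positive intensity when $\omega^-=\emptyset$. Near a critical configuration, $j_{f^0}$ is bounded below, and $X$ has a nonzero derivative in the age of each of its points in $D$, of which there are at least three. By \eqref{defB} and the corresponding formula for $p$, two facts follow.
\begin{enumerate}
\item[(i)] If $z$ belongs to a critical configuration whose other points have ages in $(0,A)$, then $p(z)>0$.
\item[(ii)] If $\omega$ is critical with ages in $(0,A)$, and $g\in\ker B_k$ is continuous at its points, then $X_\omega(g)=0$.
\end{enumerate}

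\emph{Constructing critical configurations.} Let $\omega'$ consist of three points with distinct positive ages, one of them a tuning point. Suppose that $X_{\omega'}=ra$ for an integer $r\ge0$. Add $r$ points of type $k$ with distinct, very small positive ages, and adjust the tuning point slightly so that $X=0$. The first three points are born with positive intensity, by (I)(a). The added points are born with intensities close to $ra,(r-1)a,\dots,a$. The result is therefore critical.

Let $z$ be any point of $E$. Then $X_{\{z\}}>\nu/2>2a'$, and the interval $(2a',2a)$ has length more than $a$. So there is an integer $r\ge0$ with $X_{\{z\}}-ra\in(2a',2a)$. We can then choose two tuning points, with distinct ages different from that of $z$, which complete $z$ to a triple with $X=ra$. Thus every $z$ of positive age lies in a critical configuration whose other points are tuning points. By (i), $p(z)>0$.

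\emph{The kernel.} Let $g\in\ker B_k$. Since $-pg$ is the image of $g$ under the integral operator, $g$ has a version that is continuous at all positive ages. Subtracting a multiple of $f_k^0$, we may assume that $g(*)=0$. Define $\mathsf g$ on $(-a,-a')$ by $\mathsf g(h(u))=g(u,k)$.

Take $z$ to be a tuning point with $h$-value $y_1$, and let $y_2,y_3$ be the $h$-values of the other two points of the triple. Keeping the added points fixed, (ii) shows that
\[
\mathsf g(y_1+t_1)+\mathsf g(y_2+t_2)+\mathsf g(y_3-t_1-t_2)
\]
is constant for $(t_1,t_2)$ near zero. Hence $t\mapsto\mathsf g(y_1+t)-\mathsf g(y_1)$ is additive and continuous near zero, and so it is linear there. As $y_1$ is arbitrary, $\mathsf g(y)=b_1y+b_0$ on $(-a,-a')$.

On a critical configuration of $n$ tuning points, (ii) reads $nb_0=b_1\nu$. The construction gives such a configuration with $n=3+r$ whenever $r\ge0$ and $\nu-ra\in(3a',3a)$. This interval has length more than $2a$, and $\nu>2a$, so two values of $r$ are possible. Therefore $b_0=b_1=0$. Applying (ii) with an arbitrary $z$ now gives $g=0$ almost everywhere.

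Thus $\ker B_k=\R f^0_k$. Since $R_k[f^0_k]=\Gamma_k(0)[f^0_k]=\mu_k$, we get $V_{\rm reg}=\sum_k\langle\dot\psi_k,f^0_k\rangle^2/\mu_k$.

\emph{Invertibility.} Assume (R2), and let $z=(0,l)$. Use the same construction, except that the $r$ added points are now born just before $z$. Their birth intensities are at least $a-h^0_{l,k}(0)-o(1)>0$. If $l=k$, the point $z$ is born with intensity $a$. If $l\neq k$, it has $r+2<3+\nu/a$ predecessors, all of type $k$, so its birth intensity is positive by (R2). Hence $p(z)>0$ at age zero as well.

By continuity, $p$ is bounded below on $E$. The operator $B_k$ is then a compact perturbation of an invertible operator, so it has closed range. Being symmetric, it is boundedly invertible on $(\ker B_k)^\perp=(f^0_k)^\perp$. When $\dot\psi_k\perp f^0_k$ for all $k$, it follows that $V_\partial=\sum_k\langle\dot\psi_k,B_k^{-1}\dot\psi_k\rangle$. Corollary \ref{cor:main} concludes the proof. \qed

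\section{Technical lemmas}\label{sec:tech}

We use three standard results. Let $\mathcal M$ be a martingale with jumps at most $b$. Then \cite{DvZ}
\begin{equation}\label{bern}
\P(|\mathcal M_t|\ge x,\ \langle\mathcal M\rangle_t\le v)\le2\exp\big(-x^2/(2v+2bx/3)\big).
\end{equation}
The same bound, multiplied by the dimension, holds for the norm of a sum of independent centred symmetric matrices $Y_i$ with $\|Y_i\|\le b$ and $\|\sum\E Y_i^2\|\le v$ \cite{Tr}. Finally, the terminal values of a sequence of martingales converge in law to $\mathcal N(0,1)$ if the jumps tend to zero uniformly and the terminal predictable variations tend to one in probability \cite{Re}.

\subsection{Coupling and concentration}

The constructions here are those of \cite{BM,CGMT,RR}. We include proofs to obtain uniformity in $f$. Let $\pi_f$ be the law of the stationary window.

\begin{lemma}\label{lem:coup}
From one Poisson random measure $\mathsf Q$, one can construct the stationary processes $N^f$, $f\in\F_T$, and processes $N^{f,s}$ started from an empty window at time $s$. The process $N^{f,s}$ depends only on $\mathsf Q$ after time $s$, and the following hold.
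\begin{enumerate}
\item[(a)] All windows at time $t$ are contained in the window $\omega_t^+$ of one stationary process. The variable $|\omega_t^+|$ has an exponential moment, $\P(\omega^+_t=\emptyset)>0$, and $\sup_{|t|\le T}|\omega^+_t|\le\ell$ w.o.p.
\item[(b)] W.o.p., for all $s\in[-T,T-\tau]$, the windows of $N^f$ and $N^{f,s}$ agree from time $s+\tau$ on.
\item[(c)] $\|\pi_f-\pi_{f^0}\|_{TV}$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N^+$ be the stationary linear Hawkes process with parameter $(f^0)_++\epsilon$, obtained by thinning $\mathsf Q$. Here $\epsilon>0$ is fixed and small enough for $N^+$ to be subcritical. By induction on successive points, each $N^{f,s}$ is contained in $N^+$. All these processes have an empty window whenever $N^+$ does, and those with the same $f$ agree afterwards.

The process $N^+$ is a Poisson cluster process \cite{HO}. The cluster size $\Sigma$ is the total progeny of a subcritical multitype Galton--Watson process with Poisson offspring, so it has an exponential moment (see \cite{Le}). A cluster has length at most $A\Sigma$. If $\bar\nu$ is the total immigration rate and $\theta$ is small, then
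\[
\log\E e^{\theta|\omega^+_t|}\le\bar\nu A\,\E[(\Sigma+1)(e^{\theta\Sigma}-1)]<\infty,\qquad \P(\omega^+_t=\emptyset)\ge e^{-\bar\nu A\,\E(\Sigma+1)} .
\]
A union bound over windows gives the rest of (a). By ergodicity, empty windows occur arbitrarily far in the past, and restarting at these times defines $N^f$.

W.o.p., no cluster of length at least $\ell-A$ meets $[-T-A,T]$. Consider the events that no cluster born in $[(i-1)\ell,i\ell)$ has a point in $[i\ell-A,i\ell)$. They are independent, and their probabilities are bounded below. W.o.p., every subinterval of $[-T,T]$ of length $\tau=\ell^2$ therefore contains a time at which $\omega^+$ is empty. This proves (b).

As long as $N^{f,-\tau}$ and $N^{f^0,-\tau}$ agree, they separate at rate at most $K(1+|\omega^+_t|)\|f-f^0\|_\infty$. They thus differ before time $0$ with probability $O(\tau T^{-a_0})$. With (b), this proves (c).
\end{proof}

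\begin{lemma}\label{lem:conc}
Let $F$ be a function of the window, with values in the symmetric matrices of size at most $T$. Suppose that $\|F\|\le b$ and $\|\E_fF^2\|\le\sigma^2$. Let $I\subset[0,T]$ be an interval of length at least $T/\log T$. Then w.o.p., uniformly in $F$,
\[
\Big\|\frac1{|I|}\int_IF(\omega_t)\,dt-\E_fF\Big\|\ple\frac\sigma{\sqrt T}+\frac bT .
\]
In particular, if $F\ge0$ is scalar, then $\int_IF(\omega_t)\,dt\ple T\,\E_fF+b$ w.o.p.
\end{lemma}

\begin{proof}
Cut $I$ into blocks of lengths in $[\tau,2\tau]$. On each block, replace $N^f$ by the process restarted $\tau$ time units before the block. By Lemma \ref{lem:coup}(b), this changes nothing w.o.p., and it changes $\E F$ and $\E F^2$ by negligible multiples of $b$ and $b^2$. The integrals over the even blocks are now independent, and so are those over the odd blocks. Each has norm at most $2\tau b$. Its square is at most $2\tau$ times the integral of $F^2$ over the block. Apply the matrix form of \eqref{bern} with an exponent of order $\log^2T$. For the last claim, take $\sigma^2=b\,\E_fF$.
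\end{proof}

\subsection{Densities of the window}

Let $d\omega$ be the measure on finite subsets of $E$ that gives mass one to $\emptyset$ and equals $dz_1\cdots dz_i/i!$ on sets of $i$ points. It satisfies
\begin{equation}\label{mecke}
\int\sum_{z\in\omega}F(z,\omega\setminus\{z\})\,d\omega=\int\!\!\int_EF(z,\omega)\,dz\,d\omega .
\end{equation}
By the likelihood formula for point processes \cite[Section 7.3]{DVJ}, given $\omega_{-A}=\omega^-$, the window $\omega_0$ has density
\[
q_f(\omega\mid\omega^-)=\prod_{(u,l)\in\omega}\lambda^l_{-u}\ \exp\Big(-\sum_l\int_{-A}^0\lambda^l_t\,dt\Big).
\]
The intensities are computed from $f$, $\omega$ and $\omega^-$. Thus $j_f(\omega)=\int q_f(\omega\mid\omega^-)\,\pi_f(d\omega^-)$.

Fix a constant $\bar c\ge1+3\|f\|_\infty$, valid for all $f\in\F_T$. Let $\bar q_f$ be the probability density obtained by replacing every $\lambda^l_t$ by $\lambda^l_t+\bar c$. Put $n=1+|\omega|+|\omega^-|$.

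\begin{lemma}\label{lem:dens}
Let $f,f'\in\F_T$, and let $\xi\subset E$ have at most three points.
\begin{enumerate}
\item[(a)] Under $\bar q_f(\omega\mid\omega^-)\,d\omega\,\pi_{f'}(d\omega^-)$, the variable $n$ has a uniformly bounded exponential moment. The probability that $\omega$ or $\omega^-$ has an age in a given interval of length $\delta$ is $O(\delta)$.
\item[(b)] $q_f(\omega\cup\xi\mid\omega^-)\lesssim n^3\,\bar q_f(\omega\mid\omega^-)$.
\item[(c)] Let $\|f-f^0\|_\infty\le\delta$, and let $\xi'$ be obtained by moving each age in $\xi$ by at most $\delta$. Call $\xi$ \emph{crowded} if one of its ages is within $2\delta$ of another age in $\xi$, $\omega$ or $\omega^-$. Then
\[
|q_f(\omega\cup\xi\mid\omega^-)-q_{f^0}(\omega\cup\xi'\mid\omega^-)|\lesssim n^5\,(\delta+\one_{\rm crowded})\,(\bar q_f+\bar q_{f^0})(\omega\mid\omega^-).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under $\bar q_f$, the total intensity is at most a constant times the sum of $1+|\omega^-|$ and the number of points born so far. Comparison with a Yule process shows that $n$ is dominated by a sum of $1+|\omega^-|$ independent geometric variables with a fixed parameter. Lemma \ref{lem:coup}(a) then gives the exponential moment. The mean intensities are bounded, which gives the second claim.

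(b) Inserting $\xi$ changes each intensity by at most $\bar c$. The factor of each point of $\omega$ is thus at most the corresponding factor of $\bar q_f$. The exponential terms agree up to a constant factor, and each point of $\xi$ contributes a factor $O(n)$.

(c) If $\xi$ is crowded or $n\delta>1$, use (b). Otherwise, each point has the same predecessors in its window in the two configurations. Indeed, the order of births is unchanged, and a point of $\omega^-$ with age $u^-$ affects a point of age $u$ exactly when $u\ge u^-$.

Since $f^0$ is Lipschitz, corresponding factors differ by $O(n\delta)$, and so do the integrals in the exponentials. As $n\delta\le1$, the bounds used in (b) apply to both products with the same $\bar q_f$. The factors of $\bar q_f$ are at least one, and there are at most $n+3$ factors to compare. Telescoping the two products gives the bound $Cn^5\delta\,\bar q_f$.
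\end{proof}

\end{document}
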